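\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}

\title[A short proof of convergence for contact H-J equations]{A short proof of the convergence of viscosity solutions of contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H(x,p,u)$ be a contact Hamiltonian over a compact connected manifold, Tonelli in $p$ and with $\partial_uH$ positive and bounded. Wang, Yan and Zhang proved that the viscosity solutions of
\[
H(x,\partial_xu_\eps(x),\eps u_\eps(x))=c(H)
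\]
converge uniformly as $\eps\to0_+$, and they identified the limit by means of Mather measures and the Peierls barrier. We give a short proof of these results which uses no calibrated curves and no limits of measures. One application of the Hahn-Banach Theorem, at $\eps=0$, yields explicit subsolutions for all small $\eps$, and the Comparison Principle finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary. A Hamiltonian on $T^*M$ generates a motion which conserves energy. To model friction, one lets the Hamiltonian depend on a further real variable $u$, and obtains a {\sf contact Hamiltonian}. The basic example is the {\sf discounted} Hamiltonian $H_0(x,p)+u$. As in Wang, Yan and Zhang \cite{WYZ}, we take $H\in C^2(T^*M\times\R)$ with the following standing assumptions:
\begin{description}
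\item[(H1)] \textbf{Positive definiteness.} The Hessian $\partial_p^2H$ is positive definite everywhere.
\item[(H2)] \textbf{Superlinearity.} $H(x,p,u)/|p|\to+\infty$ as $|p|\to+\infty$, for each $(x,u)$.
\item[(H3)] \textbf{Monotonicity.} $0<\partial_uH\leq\Delta$ everywhere, for some constant $\Delta$.
\end{description}
The associated {\sf Lagrangian} is
\[
L(x,v,u)=\max_{p\in T_x^*M}\{\langle p,v\rangle-H(x,p,u)\}.
\]

Let $c(H)$ be the {\sf Ma\~n\'e Critical Value} of $H(x,p,0)$. (This and the other notions of weak KAM theory are recalled in Appendix \ref{a1}.) For each $\eps>0$, the equation
\begin{equation}\label{eq:hj}
H(x,\partial_xu(x),\eps u(x))=c(H)
\end{equation}
has exactly one continuous viscosity solution $u_\eps$. In contrast, the {\sf critical equation}
\begin{equation}\label{eq:hj-0}
H(x,\partial_xu(x),0)=c(H)
\end{equation}
has many solutions, and they need not differ by constants. The two main theorems of \cite{WYZ} say that the family $u_\eps$ selects one of them.

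\begin{thm}[Main 1]\label{thm:1}
Assume (H1)-(H3). As $\eps\to0_+$, the functions $u_\eps$ converge uniformly to a viscosity solution $u_0$ of \eqref{eq:hj-0}. This solution is the largest of the subsolutions $\om$ of \eqref{eq:hj-0} that satisfy
\begin{equation}\label{eq:constraint}
\int_M\om(y)\,\frac{\partial L}{\partial u}(y,v(y),0)\,d\mu(y)\geq0
\end{equation}
for all projected Mather measures $\mu$.
\end{thm}

\begin{thm}[Main 2]\label{thm:2}
Let $h^\infty$ be the Peierls barrier of $H(x,p,0)$, and let $\mathfrak M$ be the set of projected Mather measures. Then
\begin{equation}\label{eq:barrier}
u_0(x)=\inf_{\mu\in\mathfrak M}
\frac{\int_Mh^\infty(y,x)\,\frac{\partial L}{\partial u}(y,v(y),0)\,d\mu(y)}
{\int_M\frac{\partial L}{\partial u}(y,v(y),0)\,d\mu(y)},
\qquad\forall\,x\in M.
\end{equation}
\end{thm}

For discounted Hamiltonians, where $\partial_uL\equiv-1$, these theorems are due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Chen, Cheng, Ishii and Zhao \cite{CCIZ} treated contact Hamiltonians under an extra structural condition, which \cite{WYZ} removed. The hypotheses were later weakened in \cite{C,CFZZ,NZ}.

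The difficult step is the lower bound $\liminf_{\eps\to0_+}u_\eps\geq\om$ for subsolutions $\om$ satisfying \eqref{eq:constraint}. The established method attaches a measure to each $u_\eps$ and shows that these measures accumulate on Mather measures. In \cite{DFIZ,WYZ,C,CFZZ} they are exponentially weighted averages along calibrated curves. For discounted equations they can also be obtained from the nonlinear adjoint method \cite{MT} or from convex duality \cite{IMT,DI}. The simplest earlier proof of Theorem \ref{thm:1} that we know is the recent one of Ni and Zavidovique \cite{NZ}, which uses ordinary time averages along calibrated curves cut at a stopping time.

Here we attach no measure to $u_\eps$. After lowering $\om$ by an arbitrarily small constant, we show that there are a number $t\geq0$ and a function $\phi\in C^1(M)$, both independent of $\eps$, such that
\begin{equation}\label{eq:ansatz}
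\om_\eps:=(1-t\eps)\,\om+\eps\phi
\end{equation}
is a subsolution of \eqref{eq:hj} for all small $\eps$. The lower bound then follows by comparison. The pair $(t,\phi)$ comes from the Hahn-Banach Theorem, which turns the integral condition \eqref{eq:constraint} into a pointwise inequality with an error $t\,(L(x,v,0)+c(H))$. The factor $1-t\eps$ cancels this error exactly.

\begin{rmk}
What is new, to our knowledge, is the proof of the lower bound through \eqref{eq:ansatz}. The two easy steps, Lemma \ref{lem:compact} and Proposition \ref{prop:geq}, are known and are proved in the usual way \cite{DFIZ,C,NZ}; constraints like \eqref{eq:constraint} go back to Gomes \cite{G}. Lemma \ref{lem:sep} is a form of the familiar duality between closed measures and subsolutions. In \cite{IMT,DI} such duality is applied for each $\eps>0$ to represent $u_\eps$, whereas we apply it only at $\eps=0$. Formula \eqref{eq:ansatz} is in the spirit of Evans' perturbed test functions \cite{E} and of the expansions in the discount rate used for Markov decision processes \cite{MV}. The proof of Theorem \ref{thm:2} is a shortened version of the one in \cite{DFIZ,WYZ}.
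\end{rmk}

\subsection{Organization of the article}
Section \ref{s2} states the standard facts on viscosity solutions that we need, and deduces the compactness of $\{u_\eps\}$. Section \ref{s3} proves Theorem \ref{thm:1}. Section \ref{s4} proves Theorem \ref{thm:2} and compares the argument with that of \cite{NZ}. Appendix \ref{a1} lists the definitions and classical results taken from weak KAM theory.

\section{Preliminary: subsolutions and the Comparison Principle}\label{s2}

Subtracting a constant from $H$, we assume in Sections \ref{s2}--\ref{s4} that $c(H)=0$. This changes neither $u_\eps$, nor $\partial_uL$, nor the Mather measures, nor $h^\infty$. Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense. Those of \eqref{eq:hj-0} are called {\sf critical}.

By convexity and compactness, the limit in (H2) is uniform in $x$. The Lagrangian is $C^2$ and satisfies the {\sf Young Inequality}
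\begin{equation}\label{eq:young}
\langle p,v\rangle\leq L(x,v,u)+H(x,p,u),\quad\text{with equality if }v=\partial_pH(x,p,u).
\end{equation}
For this $v$ we also have $\partial_uL(x,v,u)=-\partial_uH(x,p,u)$. We write
\[
L_0(x,v):=L(x,v,0),\qquad L_1(x,v):=\frac{\partial L}{\partial u}(x,v,0)<0.
\]
If $z_\eps\to z$ in $C(M)$ as $\eps\to0_+$, possibly along a sequence, the Mean Value Theorem gives
\begin{equation}\label{eq:taylor}
\frac{L(x,v,\eps z_\eps(x))-L_0(x,v)}{\eps}\longrightarrow z(x)L_1(x,v)
\end{equation}
uniformly on compact subsets of $TM$.

We quote two standard results.

\begin{lem}[\cite{Ba,F2}]\label{lem:sub}
Let $G\in C(T^*M)$ be convex in $p$ and coercive in $p$ uniformly in $x$. A function $z$ is a subsolution of $G(x,\partial_xz)=0$ if and only if it is Lipschitz and $G(x,\partial_xz(x))\leq0$ almost everywhere. If a subsolution exists, then for each $\delta>0$ there is $\psi\in C^\infty(M)$ with $G(x,\partial_x\psi(x))\leq\delta$ on $M$.
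\end{lem}

The lemma applies to \eqref{eq:hj}: by definition, $z$ is a subsolution of \eqref{eq:hj} exactly when it is a subsolution for $G(x,p):=H(x,p,\eps z(x))$.

\begin{lem}[Comparison Principle; see \cite{Ba} and Theorem 3.2 of \cite{CCIZ}]\label{lem:cp}
For $\eps>0$, the solution $u_\eps$ lies above every subsolution and below every supersolution of \eqref{eq:hj}.
\end{lem}

By an {\sf accumulating function} we mean the uniform limit of a sequence $u_{\eps_n}$ with $\eps_n\to0_+$.

\begin{lem}\label{lem:compact}
The family $\{u_\eps\}_{0<\eps\leq1}$ is relatively compact in $C(M)$, and every accumulating function is a critical solution.
\end{lem}

\begin{proof}
Take a critical solution $z$ (Proposition \ref{prop:wkam}). By (H3), $z-\|z\|_\infty$ is a subsolution and $z+\|z\|_\infty$ is a supersolution of \eqref{eq:hj}. Hence $|u_\eps|\leq C:=2\|z\|_\infty$. By (H3) again, $H(x,\partial_xu_\eps,-C)\leq0$ almost everywhere, so the family is equi-Lipschitz by (H2). The Arzel\`a-Ascoli Theorem and the stability of viscosity solutions under uniform limits give the two assertions.
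\end{proof}

\section{Convergence of the viscosity solutions by explicit subsolutions}\label{s3}

We first check that accumulating functions satisfy \eqref{eq:constraint}, and then that they lie above every critical subsolution which does. It is convenient to integrate on $TM$, against the set $\wt{\mathfrak M}$ of Mather measures. By Theorems \ref{thm:mather} and \ref{thm:mane}, these are the closed probability measures with $\int L_0\,d\wt\mu\leq0$. Each has compact support and satisfies $\int L_0\,d\wt\mu=0$.

\begin{defn}
Let $\cF_-$ be the set of critical subsolutions $\om$ which satisfy \eqref{eq:constraint} for all $\mu\in\mathfrak M$, that is,
\[
\int_{TM}\om(x)L_1(x,v)\,d\wt\mu\geq0,\qquad\forall\,\wt\mu\in\wt{\mathfrak M}.
\]
\end{defn}

\begin{prop}\label{prop:geq}
Every accumulating function $u_0$ belongs to $\cF_-$.
\end{prop}

\begin{proof}
Let $\wt\mu\in\wt{\mathfrak M}$ and $\eps,\delta>0$. Lemma \ref{lem:sub} and \eqref{eq:young} give a smooth $\psi$ with $\langle\partial_x\psi(x),v\rangle\leq L(x,v,\eps u_\eps(x))+\delta$ on $TM$. Integrating against the closed measure $\wt\mu$ and letting $\delta\to0$, we get
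\[
\int L(x,v,\eps u_\eps(x))\,d\wt\mu\geq0=\int L_0\,d\wt\mu.
\]
By \eqref{eq:taylor}, along a sequence with $u_\eps\to u_0$, this yields $\int u_0L_1\,d\wt\mu\geq0$.
\end{proof}

The next lemma concerns only the conservative Lagrangian $L_0$.

\begin{lem}\label{lem:sep}
Let $K\subset TM$ be compact and nonempty, and let $f\in C(TM)$ satisfy $\int f\,d\wt\mu>0$ for all $\wt\mu\in\wt{\mathfrak M}$. Then there are $t\geq0$ and $\phi\in C^1(M)$ such that
\[
f(x,v)+tL_0(x,v)-\langle\partial_x\phi(x),v\rangle>0,\qquad\forall\,(x,v)\in K.
\]
\end{lem}

\begin{proof}
As $t$ and $\phi$ vary, the left-hand sides form a convex subset of $C(K)$. Suppose it misses the open convex cone of strictly positive functions. By the Hahn-Banach Theorem, a nonzero continuous linear functional separates the two sets, taking its larger values on the cone. Being bounded below on the cone, the functional has infimum $0$ there. It is therefore positive, and after normalization it is a probability measure $\wt\mu$ on $K$ with
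\[
\int f\,d\wt\mu+t\int L_0\,d\wt\mu-\int\langle\partial_x\phi(x),v\rangle\,d\wt\mu\leq0,
\qquad\forall\,t\geq0,\ \phi\in C^1(M).
\]
Replacing $\phi$ by its real multiples shows that $\wt\mu$ is closed. Letting $t\to+\infty$ shows that $\int L_0\,d\wt\mu\leq0$. Thus $\wt\mu\in\wt{\mathfrak M}$. But $t=0$ and $\phi=0$ give $\int f\,d\wt\mu\leq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:leq}
Let $\om$ be a critical subsolution with $\int\om L_1\,d\wt\mu>0$ for all $\wt\mu\in\wt{\mathfrak M}$. Then $\liminf_{\eps\to0_+}u_\eps\geq\om$ on $M$.
\end{prop}

\begin{proof}
Let $\kappa$ be a Lipschitz constant of $\om$, and consider the compact set
\[
K:=\big\{(x,\partial_pH(x,p,r))\ :\ x\in M,\ |p|\leq\kappa+1,\ |r|\leq1\big\}.
\]
Lemma \ref{lem:sep} with $f=\om L_1$ gives $t\geq0$, $\phi\in C^1(M)$ and $\eta>0$ such that
\begin{equation}\label{eq:corrector}
\langle\partial_x\phi(x),v\rangle\leq tL_0(x,v)+\om(x)L_1(x,v)-\eta,\qquad\forall\,(x,v)\in K.
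\end{equation}
Put $\om_\eps:=(1-t\eps)\om+\eps\phi$, so that $\om_\eps\to\om$ uniformly. For all small $\eps$ we have $t\eps\leq1$ and $|\eps\om_\eps|\leq1$, the function $\om_\eps$ is $(\kappa+1)$-Lipschitz, and by \eqref{eq:taylor}
\begin{equation}\label{eq:small}
L_0(x,v)+\eps\big(\om(x)L_1(x,v)-\eta\big)\leq L(x,v,\eps\om_\eps(x)),\qquad\forall\,(x,v)\in K.
\end{equation}

Fix such an $\eps$. At almost every $x$ we have $H(x,\partial_x\om(x),0)\leq0$, and so $\langle\partial_x\om(x),v\rangle\leq L_0(x,v)$ for all $v$ by \eqref{eq:young}. For these $x$ and all $v$ with $(x,v)\in K$, \eqref{eq:corrector} and \eqref{eq:small} give
\begin{align*}
\langle\partial_x\om_\eps(x),v\rangle
&\leq(1-t\eps)L_0(x,v)+\eps\big(tL_0(x,v)+\om(x)L_1(x,v)-\eta\big)\\
&\leq L(x,v,\eps\om_\eps(x)).
\end{align*}
By the choice of $K$ we may take $v=\partial_pH(x,\partial_x\om_\eps(x),\eps\om_\eps(x))$. The equality case of \eqref{eq:young} then gives $H(x,\partial_x\om_\eps(x),\eps\om_\eps(x))\leq0$. So $\om_\eps$ is a subsolution of \eqref{eq:hj} by Lemma \ref{lem:sub}, and $u_\eps\geq\om_\eps$ by Lemma \ref{lem:cp}. Now let $\eps\to0_+$.
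\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $u_0$ be an accumulating function. It is a critical solution by Lemma \ref{lem:compact}, and it lies in $\cF_-$ by Proposition \ref{prop:geq}. Let $\om\in\cF_-$ and $\delta>0$. Since $L_1<0$, Proposition \ref{prop:leq} applies to $\om-\delta$ and gives $u_0\geq\om-\delta$. As $\delta$ is arbitrary, $u_0$ is the largest element of $\cF_-$. In particular there is only one accumulating function, and by Lemma \ref{lem:compact} the whole family converges to it uniformly.
\end{proof}

\begin{rmk}
Convergence alone, without the description of the limit, needs neither Mather measures nor the Hahn-Banach Theorem, because the equation itself supplies $t$ and $\phi$. Indeed, suppose $u_{\eps_n}\to u_0$. Put $\om=u_0-\delta$ with $\delta>0$, take $K$ as above, and let $\eta=\frac\delta2\min_K|L_1|$. By \eqref{eq:young} and \eqref{eq:taylor}, for $\lambda=\eps_n$ with $n$ large,
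\[
\langle\partial_xu_\lambda,v\rangle\leq L(x,v,\lambda u_\lambda)\leq L_0+\lambda(u_0L_1+\eta)\leq L_0+\lambda(\om L_1-\eta)
\]
for almost every $x$ and all $v$ with $(x,v)\in K$. So $t=1/\lambda$ and the Lipschitz function $\phi=u_\lambda/\lambda$ satisfy \eqref{eq:corrector} for almost every $x$. This is all that the rest of the proof of Proposition \ref{prop:leq} uses. Hence every accumulating function is at least $u_0$, and by symmetry they all coincide.
\end{rmk}

\section{The limit solution in terms of the Peierls barrier}\label{s4}

We test the maximality of $u_0$ against the {\sf Ma\~n\'e potential}
\[
S(y,x):=\inf_{s>0}h^s(y,x),
\]
where $h^s$ is the minimal action in time $s$ (Appendix \ref{a1}). Unlike $h^\infty$, this potential vanishes on the whole diagonal. So we can work at an arbitrary point, and do not need the fact that the Aubry set is a uniqueness set.

\begin{proof}[Proof of Theorem \ref{thm:2}]
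Fix $x\in M$. By Proposition \ref{prop:wkam}(ii),
\begin{equation}\label{eq:dom}
u_0(x)\leq u_0(y)+S(y,x),\qquad\forall\,y\in M.
\end{equation}
Thus $S(\cdot,x)$ is finite and $S(x,x)\geq0$. Constant curves on short time intervals give $S(x,x)=0$. Concatenation of curves gives, for $y,z\in M$ and $s>0$,
\begin{gather*}
S(y,x)\leq h^s(y,z)+S(z,x),\\
S(y,x)\leq h^\infty(y,x)\leq h^\infty(y,y)+S(y,x).
\end{gather*}
By Proposition \ref{prop:wkam}(ii) and (iii), the first line says that $-S(\cdot,x)$ is a critical subsolution, and the second that $S(\cdot,x)=h^\infty(\cdot,x)$ on the projected Mather set $\cM$.

For $\mu\in\mathfrak M$, define a probability measure on $\cM$ by
\[
d\nu_\mu(y):=\frac{L_1(y,v(y))\,d\mu(y)}{\int_ML_1(z,v(z))\,d\mu(z)}.
\]
Since $L_1<0$, a critical subsolution $\om$ lies in $\cF_-$ exactly when $\int\om\,d\nu_\mu\leq0$ for all $\mu$. The right-hand side of \eqref{eq:barrier} equals
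\[
m:=\inf_{\mu\in\mathfrak M}\int_MS(y,x)\,d\nu_\mu(y).
\]
Integrating \eqref{eq:dom} against each $\nu_\mu$ gives $u_0(x)\leq m$, so $m$ is finite. By the definition of $m$, the subsolution $\om:=m-S(\cdot,x)$ lies in $\cF_-$. Theorem \ref{thm:1} now gives $u_0(x)\geq\om(x)=m$.
\end{proof}

\subsection{A comparison with the truncation argument}
Our proof of Theorem \ref{thm:1} shares with \cite{NZ} the Comparison Principle, Lemma \ref{lem:compact}, Proposition \ref{prop:geq} and the description of Mather measures as closed minimizers. For the lower bound, \cite{NZ} goes on to use:
\begin{itemize}
\item the existence of backward calibrated curves for $u_\eps$, and a uniform bound on their speed;
\item a stopping time, with separate estimates when it is finite and when it is infinite, and a proof that the truncation times diverge;
\item weak limits of the time averages, and a lemma showing that they are Mather measures.
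\end{itemize}
Lemma \ref{lem:sep} and the computation in Proposition \ref{prop:leq} replace all of these.

The saving does not come from the smoothness of $H$. In \cite{NZ}, $H$ is continuous, strictly increasing in $u$, and convex and superlinear in $p$ (uniformly for bounded $u$). It is also assumed that, locally uniformly on $TM$,
\[
L(x,v,r)=L_0(x,v)-a(x,v)f_q(r)+o(|r|^q),\qquad f_q(r):=\operatorname{sgn}(r)|r|^q.
\]
Here $q>0$, and $a\geq0$ is continuous with positive integral against each Mather measure (now defined as a closed minimizer). Our proof of Theorem \ref{thm:1} covers this setting after three changes:
\begin{itemize}
\item divide by $\eps^q$ in \eqref{eq:taylor}, and replace each product $zL_1$ by $-af_q(z)$, including in the definition of $\cF_-$;
\item use $\om_\eps=(1-t\eps^q)\om+\eps^q\phi$;
\item take for $K$ a compact disk bundle containing the maximizers of the function $v\mapsto\langle p,v\rangle-L(x,v,r)$ for $|p|\leq\kappa+1$ and $|r|\leq1$, and use such a maximizer in place of $\partial_pH$.
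\end{itemize}
Passing from $\om$ to $\om-\delta$ still makes the constraint strict, because $f_q$ is strictly increasing and $\int a\,d\wt\mu>0$.

\appendix

\section{Weak KAM theory and Ma\~n\'e's closed measures}\label{a1}

Everything in this appendix is classical and concerns only the Tonelli Lagrangian $L_0(x,v)=L(x,v,0)$.

The {\sf Ma\~n\'e Critical Value} is $c(H):=-\min\int L_0\,d\wt\mu$, where the minimum runs over the Borel probability measures on $TM$ that are invariant under the Euler-Lagrange flow of $L_0$. The minimizers are the {\sf Mather measures} and form the set $\wt{\mathfrak M}$. Their projections to $M$ form the set $\mathfrak M$. The {\sf projected Mather set} $\cM$ is the closure of the union of the supports of the measures in $\mathfrak M$.

\begin{thm}[Mather \cite{Ma}]\label{thm:mather}
The set $\wt{\mathfrak M}$ is nonempty. All its elements are supported on one compact Lipschitz graph $\{(y,v(y)):y\in\cM\}\subset TM$.
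\end{thm}

A Borel probability measure $\wt\mu$ on $TM$ is {\sf closed} if $\int|v|\,d\wt\mu<+\infty$ and $\int\langle\partial_x\phi(x),v\rangle\,d\wt\mu=0$ for all $\phi\in C^1(M)$.

\begin{thm}[Ma\~n\'e \cite{M}; see also \cite{FS}]\label{thm:mane}
The minimum of $\int L_0\,d\wt\mu$ over closed probability measures is $-c(H)$, and the minimizers are exactly the Mather measures.
\end{thm}

For $s>0$ put
\[
h^s(y,x):=\inf_\gamma\int_0^s\big(L_0(\gamma,\dot\gamma)+c(H)\big)\,d\tau,
\]
where $\gamma:[0,s]\to M$ runs over the absolutely continuous curves from $y$ to $x$. The {\sf Peierls barrier} is $h^\infty(y,x):=\liminf_{s\to+\infty}h^s(y,x)$.

\begin{prop}[\cite{F,F2}]\label{prop:wkam}
The following hold.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:hj-0} has a viscosity solution.
\item[(ii)] A function $\om:M\to\R$ is a subsolution of \eqref{eq:hj-0} if and only if $\om(x)-\om(y)\leq h^s(y,x)$ for all $x,y\in M$ and $s>0$.
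\item[(iii)] The barrier $h^\infty$ is finite, and $h^\infty(y,y)=0$ for all $y\in\cM$.
\end{enumerate}
\end{prop}

Items (ii) and (iii) are used only for Theorem \ref{thm:2}.

\end{document}
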